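# Optimal accessible entanglement from pair-correlated tunneling of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, how much accessible entanglement passive linear optics can extract from the ground state of an extended Bose-Hubbard model with pair tunneling. For $N$ bosons on a four-site ring with pair tunneling $T_2$, repulsion $U\le T_2$ and hopping $J\le NT_2$, the optimum is $\ln\Lambda$, where $\Lambda^{-2}=N^{-2}+U/T_2+J/(NT_2)$. Three fixed balanced beamsplitters attain it, and no network does better, even with vacuum ancillas. The site bipartition and the beamsplitter of Volkoff and Herdman each yield only $\frac12\ln\Lambda$. For pure pair tunneling, we thus raise the coefficient of $\ln N$ from $1/2$ to $1$, the largest value possible with two modes per party. In the $2m$-mode version of the model the optimum is $(m-1)\ln\Lambda$.

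## I. Introduction

Ultracold bosons in optical double wells can tunnel in pairs [1], and the ground states of lattice bosons are candidate sources of entanglement for quantum registers [2]. Particle number conservation limits how much of this entanglement can be used. For a pure $N$-particle state shared by parties $A$ and $B$, let $P_n$ project onto $n$ particles in $A$, and let $p_n=\|P_n\psi\|^2$. The accessible entanglement of Wiseman and Vaccaro [3] is

$$
S_{\rm acc}(\psi)=\sum_n p_n S_{\rm vN}\big(P_n\psi/\sqrt{p_n}\big)=S_{\rm vN}(\psi)-S_{\rm fluct}(\psi), \tag{1}
$$

where $S_{\rm vN}$ is the entanglement entropy and $S_{\rm fluct}=-\sum_np_n\ln p_n$.

Volkoff and Herdman [4] proposed pair tunneling on a four-site ring as a source of accessible entanglement. For pure pair tunneling, their numerical fits gave $S_{\rm acc}\approx0.37\ln N$ and $S_{\rm vN}\approx1.36\ln N$ between neighboring pairs of sites. A beamsplitter operation $\mathcal V$ that mixes opposite sites raised the fitted value of $S_{\rm acc}$ to $0.50\ln N$, and they derived the coefficient $1/2$ for a model wave function. We know of no later improvement for this model.

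In this paper we find the optimal operation and its yield throughout the pair-correlated (PC) regime. We consider $2m$ modes $a_1,\dots,a_m,b_1,\dots,b_m$, with $m\ge2$, and the Hamiltonian

$$
H=\frac U2\sum_{j=1}^{2m}n_j(n_j-1)-J\sum_{k,l}(a_k^\dagger b_l+{\rm h.c.})+T_2H_{\rm pair},\qquad
H_{\rm pair}=-K_a^\dagger K_b-K_b^\dagger K_a, \tag{2}
$$

where $K_a=\sum_ka_k^2$ and $K_b=\sum_kb_k^2$. For $m=2$ this is the ring of Ref. [4], with sites in the order $a_1,b_1,a_2,b_2$. We assume $N\ge2$, $T_2>0$, $0\le U\le T_2$ and $0\le J\le NT_2$, and define

$$
\Lambda=\Big(\frac1{N^2}+\frac U{T_2}+\frac J{NT_2}\Big)^{-1/2},\qquad 3^{-1/2}\le\Lambda\le N. \tag{3}
$$

A *passive network* $\mathcal U$ appends any finite number of vacuum modes, applies a number-conserving linear mode transformation, and divides the output modes between $A$ and $B$. It may depend on $N$ and on the couplings.

Our network $\mathcal B$ consists of $m+1$ balanced beamsplitters and uses no ancillas. The first beamsplitter implements $b'=Rb$, where $R$ is the real rotation by $\pi/4$ in the $(b_1,b_2)$ plane. The others deliver

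$$
\frac{a_k+ib_k'}{\sqrt2}\ \text{ to }A,\qquad \frac{a_k-ib_k'}{\sqrt2}\ \text{ to }B,\qquad k=1,\dots,m. \tag{4}
$$

Throughout, $C$ and $O(1)$ denote bounds that depend only on $m$.

**Theorem 1.** *Every ground state $\Psi$ of $H$ satisfies*

$$
(m-1)\ln\Lambda-C\ \le\ S_{\rm acc}(\mathcal B\Psi)\ \le\ \sup_{\mathcal U}S_{\rm acc}(\mathcal U\Psi)\ \le\ (m-1)\ln\Lambda+C .
$$

For $m=2$, the site bipartition of Ref. [4] is $\{a_1,b_1\}\sqcup\{a_2,b_2\}$. The operation $\mathcal V$ delivers $(a_1-ia_2)/\sqrt2$ and $(b_1-ib_2)/\sqrt2$ to $A$, and the two orthogonal modes to $B$.

**Theorem 2.** *For $m=2$, every ground state satisfies*

$$
S_{\rm acc}(\Psi)=\tfrac12\ln\Lambda+O(1),\qquad S_{\rm acc}(\mathcal V\Psi)=\tfrac12\ln\Lambda+O(1),\qquad S_{\rm vN}(\Psi)=\tfrac12\ln N+\ln\Lambda+O(1).
$$

At $U=J=0$ we have $\Lambda=N$. The asymptotic coefficients behind the fits $0.37$ and $1.36$ are therefore $1/2$ and $3/2$. In particular, $\mathcal V$ changes $S_{\rm acc}$ by only a bounded amount, whereas $\mathcal B$ doubles its leading coefficient.

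In every number sector, one party holds at most $N/2$ particles. Any state with $m$ modes per party therefore obeys $S_{\rm acc}\le\ln\binom{\lfloor N/2\rfloor+m-1}{m-1}=(m-1)\ln N+O(1)$. At $U=J=0$, the state $\mathcal B\Psi$ meets this bound up to a constant.

Several of our tools come from earlier work. Killoran, Cramer and Plenio [5] showed that mode splitting extracts entanglement from identical particles, and Morris *et al.* [6] developed the general theory of this activation. Our upper bound combines their viewpoint with a fixed-$N$ version of the Wehrl entropy estimate of Ferrari *et al.* [7]. Heterodyne mutual information was used to bound entanglement from below in Ref. [8]. The phase in Eq. (4) is the one commonly used to turn two squeezed beams into a two-mode squeezed state. Logarithmic entanglement from a continuously degenerate order parameter is discussed in Refs. [9,10]. Our contribution is the matching pair of bounds for the interacting ground state, uniform in $N$, $U$ and $J$.

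## II. Pair-correlated ground state in phase space

Set $T_2=1$, $M=N/2$ and $\epsilon=\sqrt{\Lambda/N}$. Let $-\kappa$ be the lowest $N$-particle eigenvalue of $H_{\rm pair}$. The uniform condensate gives $\kappa\ge N(N-1)/2$.

The operator $H_{\rm pair}$ is invariant under the group $G={\rm O}(m)\times{\rm O}(m)$ of real rotations of the $a$ modes and of the $b$ modes. Its generators are $i(a_k^\dagger a_l-a_l^\dagger a_k)$ and $i(b_k^\dagger b_l-b_l^\dagger b_k)$, with $k<l$. Let $L^2$ be the sum of their squares, and let

$$
W=\sum_j(n_j-N/2m)^2 .
$$

Let $z=(x,y)\in\mathbb C^m\times\mathbb C^m$ be the outcome of heterodyne detection of all modes, so that its density is the Husimi function. We use four standard facts.

- Moments of $z$ equal antinormally ordered expectation values.
- A linear mode transformation acts on $z$ by the same matrix.
- The law of $\sum|z_j|^2$ over a set of $k$ modes is a mixture of Gamma laws of shape $n+k$, where $n$ is the particle number in those modes.
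- In an $N$-particle state, $|z|$ is independent of $\hat z=z/|z|$.

Dot products are bilinear, so $z\cdot z=\sum_jz_j^2$. Choose $\theta$ such that $e^{-2i\theta}z\cdot z>0$, taking each of the two solutions with probability $1/2$. Let $u$ and $v$ be the unit vectors along ${\rm Re}(e^{-i\theta}x)$ and ${\rm Re}(e^{-i\theta}y)$. These are defined almost surely. Put

$$
w=(u,v)\in S^{m-1}\times S^{m-1},\qquad \zeta=\sqrt M\,e^{i\theta}w,\qquad \eta=z-\zeta . \tag{5}
$$

The construction is covariant under $G$. Since $N$ is fixed, $\theta$ is uniform and independent of $w$.

**Proposition 1.** *If an $N$-particle state has $\langle H_{\rm pair}+\kappa\rangle\le CN$, then $\mathbb E|\eta|^2=O(1)$.*

**Proposition 2.** *Every ground state of $H$ satisfies*

$$
\langle H_{\rm pair}+\kappa\rangle\le CN/\Lambda,\qquad \langle L^2\rangle\le CN/\Lambda,\qquad \langle W\rangle\le CN\Lambda .
$$

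Let $\Sigma$ be the finite set of points $w$ whose $2m$ coordinates are all $\pm m^{-1/2}$. We write $h$ for differential entropy relative to the uniform probability measure.

**Proposition 3.** *In every ground state of $H$:*

(a) $\mathbb E\,{\rm dist}(w,\Sigma)^2\le C\epsilon^2$;

(b) $h(w)\ge(2m-2)\ln\epsilon-C$;

(c) $\mathbb E\ln(1/|\phi(w)|)\le C$ *when $\phi$ is $u\cdot Rv$, $u_k$ or $v_k$.*

The proofs are in Appendices A–C. Informally, the ground state is a superposition of condensates labeled by $w$, with spread $\epsilon$ in $2m-2$ directions. Condensates become distinguishable at separation $N^{-1/2}$, so about $\Lambda^{m-1}$ of them take part.

The analysis also settles two numerical observations of Ref. [4], as shown in Appendix E.

**Proposition 4.** *Let $m=2$, $U=J=0$, and let $N$ be even. The ground state is unique, is $G$-invariant, and lies in the variational subspace of Ref. [4]. Its overlap with the model state of Ref. [4] tends to $2^{5/8}(1+\sqrt2)^{-1/2}=0.99255\ldots$ as $N\to\infty$.*

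In this case the rotation $R$ acts trivially, so two beamsplitters between adjacent sites already give $\ln N+O(1)$.

## III. Optimal generation of accessible entanglement

### A. Counting phase space cells

For a random vector $\xi$, let $[\xi]$ be the nearest point of the integer lattice, and let $\mathsf H[\xi]$ be its Shannon entropy. Complex vectors and matrices are treated as real vectors. We need four elementary estimates.

**(E1)** If $f_1,\dots,f_r$ are boundedly many functions of a discrete variable $Z$, then

$$
\mathsf H([\xi]\,|\,Z)\le C+C\,\mathbb E\ln\big(1+\min_i|\xi-f_i(Z)|\big).
$$

To see this, specify the best $i$, and apply Gibbs' inequality to $\nu=[\xi]-[f_i(Z)]\in\mathbb Z^k$ with reference weights proportional to $(1+|\nu|)^{-k-1}$.

**(E2)** If each cell of a partition has uniform measure at most $\delta$, then $h\le\mathsf H(\text{cell})+\ln\delta$. This is the chain rule.

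**(E3)** Suppose $\xi$ lies on a fixed compact $k$-dimensional submanifold, and its mean distance from a fixed finite set is at most $C\epsilon$. Then $\mathsf H[\sqrt N\xi]\le\frac k2\ln\Lambda+C$. Indeed, $j=\lceil{\rm distance}/\epsilon\rceil$ has bounded mean and hence bounded entropy. Given $j$, at most $C(1+j\sqrt\Lambda)^k$ cells are possible.

**(E4)** An integer variable $n$ has entropy at most $\ln(1+\mathbb E|n-n_0|)+C$ for any $n_0$. This follows by comparison with a two-sided geometric law.

Proposition 3(a) and (E3) give

$$
\mathsf H[\sqrt Nw]\le(m-1)\ln\Lambda+C. \tag{6}
$$

We also have

$$
\mathsf H[\zeta]=\tfrac12\ln N+(m-1)\ln\Lambda+O(1). \tag{7}
$$

The upper bound in Eq. (7) follows from (E1), Eq. (6) and $\mathsf H[\sqrt Ne^{i\theta}]\le\frac12\ln N+C$. For the lower bound, the map $(\theta,w)\mapsto e^{i\theta}w$ is a two-to-one immersion. A cell of $\zeta$ therefore corresponds to a set of $(\theta,w)$ of measure at most $CN^{-(2m-1)/2}$. Now apply (E2), $h(\theta,w)=h(w)$ and Proposition 3(b).

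### B. Upper bound for all networks

Let $\Pi(z)=zz^\dagger/|z|^2$, a point of complex projective space. The following bounds are proved in Appendix D.

**Proposition 5.** *For every pure $N$-particle state $\psi$ of $2m$ modes and every passive network,*

$$
S_{\rm acc}(\mathcal U\psi)\le\ln\binom{N+2m-1}{N}+h\big(\Pi(z)\big).
$$

*If $A$ receives two modes, with heterodyne outcome $z_A$, then also*

$$
S_{\rm acc}(\mathcal U\psi)\le\ln(N+1)+h\big(\Pi(z_A)\big).
$$

A cell of side $N^{-1/2}$ meets $\mathbb{CP}^{2m-1}$ in a set of measure at most $CN^{-(2m-1)}$. The first bound and (E2) thus give

$$
S_{\rm acc}(\mathcal U\Psi)\le\mathsf H[\sqrt N\,\Pi(z)]+C .
$$

Now $\Pi(\zeta)=ww^T/2$ is a Lipschitz function of $w$, and $\sqrt N|\Pi(z)-\Pi(\zeta)|\le C|\eta|$. By (E1) and Proposition 1, the last entropy is at most $\mathsf H[\sqrt Nw]+C$. Equation (6) gives the upper bound in Theorem 1.

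### C. The optimal beamsplitter

For a network without ancillas, let $(z_A,z_B)$ and $(\zeta_A,\zeta_B)$ be the images of $z$ and $\zeta$ under its unitary matrix. The outcomes $z_A$ and $z_B$ come from local measurements. Holevo's bound [11] therefore shows that $S_{\rm vN}$ is at least the mutual information

$$
I=\mathsf H([z_A],[z_B])-\mathsf H([z_B]\,|\,[z_A])-\mathsf H([z_A]\,|\,[z_B]). \tag{8}
$$

By (E1), applied in both directions, and Eq. (7),

$$
\mathsf H([z_A],[z_B])=\tfrac12\ln N+(m-1)\ln\Lambda+O(1). \tag{9}
$$

For $\mathcal B$ we have $\zeta_{A,B}=\sqrt{M/2}\,e^{i\theta}(u\pm iRv)$. Hence

$$
|\zeta_A|^2=M,\qquad \zeta_B=e^{2i\theta}\bar\zeta_A,\qquad \zeta_A\cdot\zeta_A=iMe^{2i\theta}\,u\cdot Rv . \tag{10}
$$

Each party can therefore reconstruct the other's amplitude up to a sign. Explicitly, $\zeta_B$ is one of the two values $f_\pm(\zeta_A)$, where

$$
f_\pm(\xi)=\pm i\,\frac{\xi\cdot\xi}{|\xi\cdot\xi|}\,\bar\xi .
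$$

Here and below, the phase of zero is chosen arbitrarily.

Take $\xi=[z_A]$ and $\Delta=|\xi-\zeta_A|\le|\eta|+C$. Then $|\xi\cdot\xi-\zeta_A\cdot\zeta_A|\le2\sqrt M\Delta+\Delta^2$. Using

$$
\left|\frac s{|s|}-\frac{s'}{|s'|}\right|\le\frac{2|s-s'|}{|s'|}, \tag{11}
$$

we obtain

$$
\min_\pm|z_B-f_\pm([z_A])|\le\frac{C(1+|\eta|)^2}{|u\cdot Rv|}.
$$

The logarithm of the right side has bounded mean, by Propositions 1 and 3(c). So (E1) gives $\mathsf H([z_B]\,|\,[z_A])\le C$. The same argument applies with the parties exchanged, and Eqs. (8) and (9) yield

$$
S_{\rm vN}(\mathcal B\Psi)\ge\tfrac12\ln N+(m-1)\ln\Lambda-C. \tag{12}
$$

It remains to bound the number fluctuations. The conditional mean of $|z_A|^2$ given the particle number $n_A$ is $n_A+m$. By Jensen's inequality and Eq. (10),

$$
\mathbb E|n_A+m-M|\le\mathbb E\big||z_A|^2-M\big|\le\mathbb E\big(2\sqrt M|\eta|+|\eta|^2\big)\le C\sqrt N .
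$$

Thus $S_{\rm fluct}\le\frac12\ln N+C$ by (E4). Subtracting this from Eq. (12) completes the proof of Theorem 1. $\square$

### D. The site bipartition and the operation $\mathcal V$

Let $m=2$, $u=(\cos\alpha,\sin\alpha)$ and $v=(\cos\beta,\sin\beta)$. The two arrangements have

$$
\begin{aligned}
\text{sites:}&\quad\zeta_A=\sqrt Me^{i\theta}(u_1,v_1),\qquad\zeta_B=\sqrt Me^{i\theta}(u_2,v_2),\\
\mathcal V:&\quad\zeta_{A,B}=\sqrt{M/2}\,\big(e^{i(\theta\mp\alpha)},e^{i(\theta\mp\beta)}\big).
\end{aligned}
$$

*Upper bounds.* In both cases $\Pi(\zeta_A)$ lies on a fixed great circle of the Bloch sphere. It is a bounded function of $w$ that is Lipschitz near $\Sigma$. Proposition 3(a) and (E3) give $\mathsf H[\sqrt N\Pi(\zeta_A)]\le\frac12\ln\Lambda+C$.

In both cases $|\zeta_A|\ge\sqrt M|u_1|$, so

$$
\sqrt N|\Pi(z_A)-\Pi(\zeta_A)|\le C|\eta|/|u_1| .
$$

The second bound of Proposition 5, followed by (E2), (E1) and Propositions 1 and 3(c), gives $S_{\rm acc}\le\frac12\ln\Lambda+C$.

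*Lower bound for the sites.* From $\xi=[z_A]$, form the four estimates

$$
\frac{\xi_1}{|\xi_1|}\Big(\pm\sqrt{(M-|\xi_1|^2)_+},\ \pm\sqrt{(M-|\xi_2|^2)_+}\Big).
$$

By Eq. (11) and $|\sqrt s-\sqrt{s'}|\le|s-s'|/\sqrt{s'}$, one of them is within $C(1+|\eta|)^2/|u_1u_2v_2|$ of $z_B$. The same construction works for $B$. As before, both conditional entropies in Eq. (8) are bounded, and

$$
S_{\rm vN}\ge\tfrac12\ln N+\ln\Lambda-C .
$$

Since $\langle(n_A-M)^2\rangle\le2\langle W\rangle$, Proposition 2 and (E4) give $S_{\rm fluct}\le\frac12\ln(N\Lambda)+C$. Hence $S_{\rm acc}\ge\frac12\ln\Lambda-C$. Adding the upper bounds on $S_{\rm fluct}$ and $S_{\rm acc}$ gives the matching upper bound on $S_{\rm vN}$.

*Lower bound for $\mathcal V$.* Estimates (E2) and (E3) give $h(\alpha)\le\ln\epsilon+C$. Since $\theta$ is uniform and independent of $w$, Proposition 3(b) implies

$$
h(\theta\mp\alpha,\theta\mp\beta)=h(\alpha-\beta)\ge h(\alpha,\beta)-h(\alpha)\ge\ln\epsilon-C .
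$$

By (E2) and (E1), both $\mathsf H[z_A]$ and $\mathsf H[z_B]$ are at least $\ln(N\epsilon)-C$. With Eq. (9),

$$
S_{\rm vN}\ge I=\mathsf H[z_A]+\mathsf H[z_B]-\mathsf H([z_A],[z_B])\ge\tfrac12\ln N-C .
$$

Up to sign, $n_A-n_B$ is the sum of the two generators of $G$. Its second moment is thus at most $2\langle L^2\rangle\le CN/\Lambda$. So $S_{\rm fluct}\le\frac12\ln(N/\Lambda)+C$, and $S_{\rm acc}\ge\frac12\ln\Lambda-C$. This proves Theorem 2. $\square$

## IV. Conclusion

The four-mode PC ground state has two soft angles, each worth $\frac12\ln\Lambda$ of accessible entanglement. In the site bipartition, one combination of the angles fixes the local particle number and is lost to the superselection rule. After $\mathcal V$, a party without a phase reference sees only $\alpha-\beta$. The network $\mathcal B$ reveals both angles to both parties, and no passive network extracts more.

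The theorems also give the tolerance of this resource. For $m=2$, the optimum remains $\ln N+O(1)$ while $U\lesssim T_2/N^2$ and $J\lesssim T_2/N$. At $U=0$ and fixed $J/T_2>0$, it is $\frac12\ln N+O(1)$. At fixed $U/T_2>0$, it saturates at $\frac12\ln(T_2/U)+O(1)$ as $N\to\infty$.

We have not evaluated the additive constants, and we make no claim for $U>T_2$. Finding the network with the best constant, and treating longer rings, are natural next problems.

## Appendix A: Concentration of the Husimi function

**Proof of Proposition 1.** For a unit vector $\hat z=(\hat x,\hat y)$, put $k_a=\hat x\cdot\hat x$, $k_b=\hat y\cdot\hat y$ and

$$
g=\tfrac12-2\,{\rm Re}(\bar k_ak_b)=\tfrac12\big(1-|k_a+k_b|^2+|k_a-k_b|^2\big).
$$

Write $e^{-i\theta}\hat z=r+is$ with $r=(r_a,r_b)$ and $s$ real. The choice of $\theta$ gives $|k_a+k_b|=1-2|s|^2$. Therefore $|s|^2\le\frac12$ and

$$
g\ge|s|^2+\tfrac12|k_a-k_b|^2 .
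$$

The real part of $e^{-2i\theta}(k_a-k_b)$ differs from $|r_a|^2-|r_b|^2$ by at most $|s|^2$. Also $|r_a|^2+|r_b|^2=1-|s|^2$. Consequently

$$
\big|2|r_{a,b}|^2-1\big|\le|k_a-k_b|+2|s|^2,
$$

and

$$
|\hat z-\zeta/\sqrt N|^2=|s|^2+\sum_{i=a,b}\big(|r_i|-2^{-1/2}\big)^2\le|s|^2+\big(|k_a-k_b|+2|s|^2\big)^2\le5g .
$$

Because $K_a^\dagger$ commutes with $K_b$, the operator $H_{\rm pair}$ is antinormally ordered. Thus

$$
\mathbb E|z|^4\;\mathbb Eg=\tfrac12\mathbb E|z|^4+\langle H_{\rm pair}\rangle,\qquad \mathbb E|z|^4=(N+2m)(N+2m+1).
$$

The hypothesis and $\kappa\ge N(N-1)/2$ give $\mathbb Eg\le C/N$. Finally, $\mathbb E(|z|-\sqrt N)^2\le C$ and $|\eta|\le\big||z|-\sqrt N\big|+\sqrt{5Ng}$. $\square$

## Appendix B: Ground state energy in the PC regime

We prove Proposition 2 in four steps.

**1. Angular momentum costs energy.** Put $\lambda_n=n(n+m-2)$. We use the standard decomposition of the Fock space of the $a$ modes into spherical harmonics. It consists of ladders generated by $K_a^\dagger$ from harmonic polynomials of degree $\ell$. On such a ladder the ${\rm O}(m)$ Casimir operator equals $\lambda_\ell$, and at particle number $n$ we have $K_a^\dagger K_a=\lambda_n-\lambda_\ell$. The same holds for the $b$ modes, with degree $\ell'$.

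In the sector $(\ell,\ell')$, the operator $-H_{\rm pair}$ is thus a tridiagonal matrix indexed by $n=\ell,\ell+2,\dots,N-\ell'$. Its diagonal vanishes, and its entry between $n$ and $n+2$ is

$$
t_{\ell\ell'}(n)=\sqrt{(\lambda_{n+2}-\lambda_\ell)(\lambda_{N-n}-\lambda_{\ell'})}. \tag{B1}
$$

Let $\kappa_{\ell\ell'}$ be its largest eigenvalue, and let $\sigma,\sigma'\in\{0,1\}$ be the parities of $\ell,\ell'$. For $\ell<k\le N$,

$$
\frac{\lambda_k-\lambda_\ell}{\lambda_k-\lambda_\sigma}\le1-\frac{\lambda_\ell-\lambda_\sigma}{\lambda_N}.
$$

The largest eigenvalue of a nonnegative matrix is monotone in its entries. With the arithmetic–geometric mean inequality, this gives

$$
\kappa_{\ell\ell'}\le\kappa_{\sigma\sigma'}\Big(1-\frac{\lambda_\ell+\lambda_{\ell'}-\lambda_\sigma-\lambda_{\sigma'}}{2\lambda_N}\Big). \tag{B2}
$$

Now $\kappa_{\sigma\sigma'}\le\kappa$, $\lambda_1=m-1$, $\lambda_N\le mN^2/2$ and $\kappa\ge N^2/4$. Hence

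$$
L^2\le4m(H_{\rm pair}+\kappa)+2(m-1). \tag{B3}
$$

**2. A generating function.** Define

$$
c_{0,1}=(2m)^{-1/2}\sum_k(a_k\pm b_k),\qquad N_\perp=N-c_0^\dagger c_0 .
$$

The mode vector of $c_0$ is $e_*=(1,\dots,1)/\sqrt{2m}$. Let $\Omega$ be the normalized projector onto the ground space of $H_{\rm pair}$, and put $\mathcal Z(t)={\rm Tr}\,\Omega e^{-tN_\perp}$. We claim that

$$
C^{-1}(Nt)^{-(m-1)}\le\mathcal Z(t)\le C(Nt)^{-(m-1)},\qquad \tfrac1{2N}\le t\le2. \tag{B4}
$$

In this step $z$ has the Husimi law of $\Omega$, which is $G$-invariant. Let $z_\perp$ be its component orthogonal to $e_*$. The Gamma law gives

$$
\mathcal Z(t)=e^{(2m-1)t}\,\mathbb Ee^{-\mu|z_\perp|^2},\qquad\mu=e^t-1,
$$

and $\mu$ is comparable to $t$.

For the lower bound, $G$-invariance makes $w$ uniform and independent of $|\eta|$. By Proposition 1, $|\eta|\le C$ with probability at least $1/2$. The event $|w-\sqrt2e_*|^2\le1/(Nt)$ has probability at least $C^{-1}(Nt)^{-(m-1)}$. When both events occur, $\mu|z_\perp|^2\le C$. This proves the lower bound.

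For the upper bound, fix $\hat z$ and take a Haar-random $\gamma\in G$. Then $|(\gamma\hat z)_\perp|$ is the distance from $\hat z$ to the complex line through the real vector $\gamma^{-1}e_*$. This vector is uniform on a product of two spheres, of total dimension $2m-2$. Two real unit vectors whose lines pass within $\rho$ of $\hat z$ agree, up to sign, to within $C\rho$. Therefore $\mathbb P(|\hat z_\perp|\le\rho)\le C\rho^{2m-2}$, and

$$
\mathbb Ee^{-\mu|z_\perp|^2}\le C\,\mathbb E(\mu|z|^2)^{-(m-1)}\le C(Nt)^{-(m-1)} .
$$

**3. A trial state.** Let $t=1/\Lambda$, $f=e^{-tN_\perp/2}$ and $\Phi=f\Omega f/\mathcal Z(t)$. Convexity of $\ln\mathcal Z$ and Eq. (B4) give

$$
\langle N_\perp\rangle_\Phi=-(\ln\mathcal Z)'(t)\le\frac2t\ln\frac{\mathcal Z(t/2)}{\mathcal Z(t)}\le C\Lambda. \tag{B5}
$$

Write $H_{\rm pair}=\sum_{j=-2}^2H^{(j)}$, where $H^{(j)}$ changes $N_\perp$ by $j$. Since $(H_{\rm pair}+\kappa)\Omega=0$, the double commutator identity underlying IMS localization [12] gives

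$$
\langle H_{\rm pair}+\kappa\rangle_\Phi=-\frac{{\rm Tr}\,\Omega[f,[f,H_{\rm pair}]]}{2\mathcal Z(t)}=-2\sum_{j\ne0}\sinh^2(tj/4)\,\langle H^{(j)}\rangle_\Phi . \tag{B6}
$$

Expand in an orthonormal mode basis that contains $c_0$ and $c_1$. Then $K_{a,b}=\frac12c_0^2\pm c_0c_1+\cdots$, where the omitted terms contain no $c_0$. The terms of $H_{\rm pair}$ with exactly one operator from a mode other than $c_0$ cancel. Each monomial in $H^{(j)}$ with $j\neq0$ therefore contains at least two such operators.

A monomial of this kind maps Fock basis vectors injectively to multiples of Fock basis vectors, with coefficients at most $CN(N_\perp+1)$. It changes $N_\perp$ by at most two. By the Cauchy–Schwarz inequality, $|\langle H^{(j)}\rangle|\le CN\langle N_\perp+1\rangle$. Equations (B5) and (B6) now give

$$
\langle H_{\rm pair}+\kappa\rangle_\Phi\le CN/\Lambda. \tag{B7}
$$

**4. Comparison with the ground state.** Up to a constant,

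$$
H=(H_{\rm pair}+\kappa)+\tfrac U2W+mJ(N_\perp+c_1^\dagger c_1), \tag{B8}
$$

and all three terms are nonnegative. We have $c_1^\dagger c_1\le N_\perp$.

The annihilation operator of site $j$ is $c_0/\sqrt{2m}+d_j$, with $d_j$ orthogonal to $c_0$. Thus

$$
n_j-\frac N{2m}=-\frac{N_\perp}{2m}+\frac{c_0^\dagger d_j+d_j^\dagger c_0}{\sqrt{2m}}+d_j^\dagger d_j,
$$

which implies $W\le CN(N_\perp+1)$.

Since $U\le\Lambda^{-2}$ and $J\le N\Lambda^{-2}$, the expectation of the right side of Eq. (B8) in $\Phi$ is at most

$$
C(N/\Lambda+UN\Lambda+J\Lambda)\le CN/\Lambda .
$$

Each of its three terms therefore obeys this bound in a ground state. With Eq. (B3), this proves the first two claims of Proposition 2.

For the third claim, one of $N^{-2}$, $U$ and $J/N$ is at least $\Lambda^{-2}/3$. In the first case, $W\le N^2\le CN\Lambda$. In the second, $U\langle W\rangle\le CN/\Lambda$ suffices. In the third, $\langle N_\perp\rangle\le C\Lambda$, and we use $W\le CN(N_\perp+1)$. $\square$

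## Appendix C: Distribution of the condensate orientation

**Proof of Proposition 3.** (a) The Gamma law and Proposition 2 give

$$
\mathbb E(|z_j|^2-N/2m)^2\le2\langle W\rangle+CN\le CN\Lambda .
$$

Hence $\mathbb E(|z_j|-\sqrt{M/m})^2\le C\Lambda$. Since $|\zeta_j|=\sqrt M|w_j|$ and $\mathbb E|\eta|^2\le C$, we obtain $\mathbb E(|w_j|-m^{-1/2})^2\le C\epsilon^2$. Sum over $j$.

(b) Let $q$ be the density of $w$, and let $d=2m-2$. Applying $e^{i\tau\Gamma}$ to the state, for a generator $\Gamma$ of $G$, rotates $q$ into a density $q_\tau$. Measurement cannot decrease fidelity, so

$$
\|\sqrt q-\sqrt{q_\tau}\|_2^2\le2-2|\langle e^{i\tau\Gamma}\rangle|\le\tau^2\langle\Gamma^2\rangle .
$$

Divide by $\tau^2$, let $\tau\to0$ and sum over the generators. This gives $\|\nabla\sqrt q\|_2^2\le\langle L^2\rangle\le C\epsilon^{-2}$.

On a compact $d$-dimensional manifold, the Gagliardo–Nirenberg inequality [13] states that

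$$
\int|F|^{2+4/d}\le C\big(\|\nabla F\|_2^2+\|F\|_2^2\big)\|F\|_2^{4/d}.
$$

Taking $F=\sqrt q$ gives

$$
\int q^{1+2/d}\le C\epsilon^{-2}. \tag{C1}
$$

By Jensen's inequality, $h(w)\ge-\frac d2\ln\int q^{1+2/d}\ge d\ln\epsilon-C$.

(c) None of the listed functions vanishes on $\Sigma$. For $u\cdot Rv$, this holds because $m\,u\cdot Rv$ equals $\pm\sqrt2$ plus an integer there. By (a), $\mathbb P(|\phi|\le\delta)\le C\epsilon^2$ for all $\delta$ below a fixed threshold.

The set $\{|\phi|\le\delta\}$ has uniform measure at most $C\delta$. Hölder's inequality and Eq. (C1) thus give

$$
\mathbb P(|\phi|\le\delta)\le C\epsilon^{-2d/(d+2)}\delta^{2/(d+2)}\le C\epsilon^{-2}\delta^{1/m}.
$$

The geometric mean of the two bounds is $C\delta^{1/(2m)}$. Integrating this against $d\delta/\delta$ proves (c). $\square$

## Appendix D: Upper bounds on $S_{\rm acc}$

**Proof of Proposition 5.** Let $D=\binom{N+2m-1}{N}$. For a function $F$ on projective space, define

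$$
\mathcal T(F)=D\int F(\hat z)\,(|\hat z\rangle\langle\hat z|)^{\otimes N}\,d\hat z .
$$

This map is positive and unital on the $N$-boson space. The density of $\Pi(z)$ is $Q=D|\langle\hat z^{\otimes N}|\psi\rangle|^2$.

Take $F=(1-\delta)Q+\delta$ with $0<\delta<1$. Then $\varrho=\mathcal T(F)/D$ is a mixture of condensates. The operator Jensen inequality $\ln\mathcal T(F)\ge\mathcal T(\ln F)$ [14] bounds the relative entropy:

$$
S(\psi\|\varrho)=-\langle\psi|\ln\varrho|\psi\rangle\le\ln D-\int Q\ln F\le\ln D+h(\Pi(z))-\ln(1-\delta).
$$

A passive network maps a condensate to a condensate. The projection of a condensate onto $n_A=n$ is a product state between $A$ and $B$. After the network and a measurement of $n_A$, the state $\varrho$ therefore becomes $\bigoplus_nr_n\varrho_n$, with every $\varrho_n$ separable [6]. The state $\psi$ becomes $\bigoplus_np_n\psi_n$, with every $\psi_n$ pure.

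For pure $\psi_n$ and separable $\varrho_n$, we have $S(\psi_n\|\varrho_n)\ge S_{\rm vN}(\psi_n)$ [15]. Monotonicity of relative entropy then gives

$$
S(\psi\|\varrho)\ge\sum_np_n\ln\frac{p_n}{r_n}+\sum_np_nS(\psi_n\|\varrho_n)\ge S_{\rm acc}(\mathcal U\psi).
$$

Letting $\delta\to0$ proves the first bound.

If $A$ has two modes, its reduced state in sector $n$ is a spin-$n/2$ state. Wehrl's inequality [16] bounds the entropy of that state by $\ln(n+1)+h(Q_n)$, where $Q_n$ is its normalized spin Husimi density. The density of $\Pi(z_A)$ is $\sum_np_nQ_n$. Concavity of $h$ proves the second bound. $\square$

## Appendix E: Exactness of the variational subspace

**Proof of Proposition 4.** By Eq. (B2), only the sectors $(0,0)$ and $(1,1)$ can contain a ground state. For $m=2$ and odd $n$, Eq. (B1) gives

$$
t_{11}(n)^2=t_{00}(n-1)\,t_{00}(n+1).
$$

Let $\varphi_n$, with $n$ odd, be the positive normalized top eigenvector of the $(1,1)$ matrix, extended by zero. For even $n$, put $\chi_n=[(\varphi_{n-1}^2+\varphi_{n+1}^2)/2]^{1/2}$. This is a unit vector. The Cauchy–Schwarz inequality gives

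$$
2\chi_n\chi_{n+2}\ge\varphi_{n-1}\varphi_{n+1}+\varphi_{n+1}\varphi_{n+3},
$$

with strict inequality at $n=0$. Therefore

$$
\kappa_{00}>\sum_{n\ \rm odd}\big[t_{00}(n-1)+t_{00}(n+1)\big]\varphi_n\varphi_{n+2}\ge\kappa_{11}.
$$

By the Perron–Frobenius theorem, the ground state is unique and equals $\sum_{s=0}^M\psi_s|s\rangle$ with $\psi_s>0$. Here

$$
|s\rangle=\frac{K_a^{\dagger s}K_b^{\dagger(M-s)}|{\rm vac}\rangle}{2^Ms!\,(M-s)!}
$$

is normalized and $G$-invariant. The matrix entries $t_s=4(s+1)(M-s)$ are symmetric under reflection of the chain, so $\psi_s=\psi_{M-s}$.

The variational subspace of Ref. [4] is spanned by the vectors

$$
\sum_\pm(K_a^\dagger+e^{\pm2\pi il/M}K_b^\dagger)^M|{\rm vac}\rangle\ \propto\ \sum_s\cos(2\pi ls/M)|s\rangle,\qquad 0\le l\le\lfloor M/2\rfloor .
$$

These cosines span all even functions on $\mathbb Z_M$. They therefore span every vector with $\psi_s=\psi_{M-s}$, including the ground state.

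For the overlap, put $x_s=(s-M/2)/\sqrt M$. Every real unit vector in the $(0,0)$ sector satisfies

$$
\frac{\langle H_{\rm pair}\rangle+2M^2+4M}{M}=\sum_s\frac{t_s}M(\psi_{s+1}-\psi_s)^2+8\sum_sx_s^2\psi_s^2 .
$$

Write $\psi_s=M^{-1/4}F_M(x_s)$. Since $t_s/M^2\to1$ uniformly for bounded $x_s$, sampling smooth test functions shows that the limit superior of the minimum is at most

$$
\min_{\|F\|_2=1}\int(F'^2+8x^2F^2)\,dx=\sqrt8 .
$$

The linear interpolants of the minimizers are consequently bounded in $H^1_{\rm loc}$. The potential term bounds their $L^2$ tails uniformly. Every subsequence thus has a further subsequence that converges in $L^2$ to a unit vector. By lower semicontinuity and positivity, the limit is the oscillator ground state, proportional to $e^{-\sqrt2x^2}$.

The model state of Ref. [4] has amplitudes $2^{-M/2}\binom Ms^{1/2}$. By the de Moivre–Laplace theorem, these converge on the same scale to the normalized multiple of $e^{-x^2}$. The overlap of the two Gaussians is $2^{5/8}(1+\sqrt2)^{-1/2}$. $\square$

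## References

[1] S. Fölling *et al.*, Nature **448**, 1029 (2007).

[2] R. G. Melko, C. M. Herdman, D. Iouchtchenko, P.-N. Roy and A. Del Maestro, Phys. Rev. A **93**, 042336 (2016).

[3] H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. **91**, 097902 (2003).

[4] T. J. Volkoff and C. M. Herdman, *Generating accessible entanglement in bosons via pair-correlated tunneling*, arXiv:1901.00879.

[5] N. Killoran, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **112**, 150501 (2014).

[6] B. Morris, B. Yadin, M. Fadel, T. Zibold, P. Treutlein and G. Adesso, *Entanglement between identical particles is a useful and consistent resource*, arXiv:1908.11735.

[7] G. Ferrari, L. Lami, T. Theurer and M. B. Plenio, *Asymptotic state transformations of continuous variable resources*, arXiv:2010.00044.

[8] S. Floerchinger, T. Haas and H. Müller-Groeling, *Wehrl entropy, entropic uncertainty relations and entanglement*, arXiv:2103.07229.

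[9] M. A. Metlitski and T. Grover, *Entanglement entropy of systems with spontaneously broken continuous symmetry*, arXiv:1112.5166.

[10] O. A. Castro-Alvaredo and B. Doyon, Phys. Rev. Lett. **108**, 120401 (2012).

[11] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).

[12] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[13] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities* (Cambridge University Press, 2002).

[14] M.-D. Choi, Illinois J. Math. **18**, 565 (1974).

[15] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).

[16] A. Wehrl, Rep. Math. Phys. **16**, 353 (1979).
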